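\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ud}{\mathrm U(d)}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{$\bullet$ Step #1} (#2):}

\title[Phase-locking of Lohe oscillators from generic initial data]{Phase-locking of Lohe oscillators on unitary groups\\ from generic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
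\subjclass[2020]{34D06, 34C15, 34C40, 37D30}
\keywords{Lohe matrix model, Kuramoto model, Winfree model, unitary group, phase-locking, generic initial data}

\begin{document}

\begin{abstract}
We study the Lohe matrix model, the non-abelian Kuramoto model on $\Ud$, with $N$ arbitrary and possibly non-commuting frequency matrices. Let $\kappa$ be the coupling strength, and let the frequency matrices lie in an operator-norm ball of radius $\omega$. Phase-locking was known for clustered initial data, and whether it occurs for generic data at large coupling has been an open problem. We solve this problem in two forms. First, if $\kappa\ge12\omega$, then Haar-random initial data converge exponentially to the stable phase-locked state with probability tending to one as $N\to\infty$. The threshold is independent of $N$ and $d$, and it is optimal up to a factor of six. Second, if $\kappa\ge K(N,d)\,\omega$, then this state attracts an open set of full measure. The proofs use a passive ancillary oscillator, which turns the Lohe model into a Winfree-type model with matrix-valued influence.
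\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A population of oscillators synchronizes when mutual interaction overcomes the differences in their natural rhythms. The basic mathematical question is whether this happens spontaneously, that is, from a disordered initial state, and how strong the interaction has to be.

For phases on the circle, the standard models are those of Winfree \cite{Win} and Kuramoto \cite{Kur}, and both have a theory for large data. Ha, Kim, and Ryoo \cite{HKiR} proved that generic Kuramoto configurations lock at large coupling. Ha and Ryoo \cite{HR20} then showed that $\kappa>1.6D/R_0^2$ suffices, where $D$ is the frequency diameter and $R_0$ is the initial order parameter. For uniformly random phases, this threshold has order $ND$. For the Winfree model, Ryoo \cite{Ry26} obtained almost global convergence above a threshold independent of $N$.

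Lohe \cite{Lo09,Lo10} proposed a non-abelian Kuramoto model, in which the phases are unitary matrices, as a model of quantum synchronization. Its Cauchy problem is
\begin{equation}\label{A-1}
\begin{cases}
\displaystyle \dot U_jU_j^\dagger=\Omega_j+\frac{\kappa}{2N}\sum_{k=1}^N\bigl(U_kU_j^\dagger-U_jU_k^\dagger\bigr),\quad t>0,\\[1mm]
U_j(0)=U_j^0\in\Ud,\quad j\in[N]\coloneqq\{1,\dots,N\},
\end{cases}
\end{equation}
where $\kappa>0$ and the frequency matrices $\Omega_j$ are skew-Hermitian. The case $d=1$ is the Kuramoto model. A solution exhibits \emph{asymptotic phase-locking} if every ratio $U_jU_k^\dagger$ converges. Throughout, we fix an arbitrary skew-Hermitian matrix $\Omega_0$ and measure heterogeneity in the operator norm by
\[
\omega\coloneqq\max_{j\in[N]}\|\Omega_j-\Omega_0\|.
\]

For identical frequencies, \eqref{A-1} reduces to a gradient flow \cite{HKoR}. For non-identical frequencies and $d\ge2$, the available locking theorems are local: the initial matrices must already form one cluster \cite{HR16,Ry25}. We refer to \cite{BCS,DeV} for equilibria and to \cite{GH} for the mean-field limit. Choi, Ha, and Park \cite[Section 2.1]{CHP} record the following question as an open problem, and the scalar results suggest a second one.
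\begin{itemize}
\item ``Does \eqref{A-1} exhibit asymptotic phase-locking for generic initial data when the coupling is large?''
\item ``For disordered initial data, can the coupling threshold be independent of the number of oscillators and of the dimension?''
\end{itemize}

Our starting point is the recent paper of Ha, Lee, Lee, Lee, and Ryoo \cite{HLLLR}. They introduce a Winfree model on $\Ud$, prove its relaxation from large data, and realize it as an invariant subsystem of \eqref{A-1} containing ancillary oscillators that rest at the identity. Their large-data argument relies on a fixed entrainment point and a scalar influence. The full system \eqref{A-1} has neither. The scalar Kuramoto arguments do not transfer either: the drift $\Omega_jU_j$ is in general not even locally a gradient, and the matrix order parameter can become singular along the flow (Remark \ref{R2.2}).

\subsection*{Main results of this paper}
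We answer both questions affirmatively. When $\kappa\ge12\omega$, system \eqref{A-1} has a stable phase-locked state, which is unique among clustered configurations up to a common right factor. Let $\mathcal B\subset\Ud^N$ be its basin of attraction. Solutions starting in $\mathcal B$ converge at the rate $e^{-\kappa t/2}$.

First, Theorem \ref{T4.1} shows that, for arbitrary frequency matrices,
\[
\kappa\ge12\omega\quad\Longrightarrow\quad \mathbb P(\mathcal B)\ge1-CN^{-1/(40d)},
\]
where $C$ depends only on $d$ and on an upper bound for $\|\Omega_0\|/\kappa$. Here $\mathbb P$ is the Haar measure or, more generally, any absolutely continuous law that is invariant under multiplying the individual matrices by scalar phases. The constant $12$ cannot be replaced by any number less than $2$ (Remark \ref{R2.1}). Second, Theorem \ref{T5.1} shows that for all $N$ and $d$ there is $K(N,d)$ such that
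\[
\kappa\ge K(N,d)\,\omega\quad\Longrightarrow\quad\mathcal B\text{ is open and has full Haar measure}.
\]
In particular, the pathwise critical coupling of \eqref{A-1} is finite for almost every initial configuration.

The method reverses the embedding of \cite{HLLLR}. We add an ancillary oscillator that feels the mean field without contributing to it. Relative to this oscillator, \eqref{A-1} becomes a Winfree-type model with matrix-valued influence. The same change of frame is possible inside the matrix unit ball. There it gives an invariant cone that controls all singular values of the order parameter, from the fluctuation scale $N^{-1/2}$ up to one.

Several ingredients come from earlier work. The linear fractional structure goes back to \cite{WS,MMS} on the circle and to \cite{Lo19} for matrices. The auxiliary variables of Section \ref{sec:4} are those of the Ott--Antonsen ansatz \cite{OA}; see \cite{NA} for matrix Poisson kernels. Majority clusters and volume arguments were used for scalar models in \cite{HKiR,HR20,Ry26}. Hessian analysis is the standard tool for identical oscillators \cite{MTG,MB}. Robustness of almost global convergence was studied for isolated equilibria in \cite{AP}, and Section \ref{sec:5} treats non-isolated ones by a cone and volume argument in the spirit of \cite{AAPP}.

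\subsection*{Organization of the rest of the paper}
In Section \ref{sec:2}, we recall earlier results and introduce the ancillary frame. In Section \ref{sec:3}, we prove that almost every configuration containing a majority cluster locks. In Section \ref{sec:4}, we show that random data produce such a cluster when $\kappa\ge12\omega$. Section \ref{sec:5} proves almost global phase-locking, and Section \ref{sec:6} lists remaining questions. Appendix \ref{app:1} contains a small-ball estimate.

\medskip
\noindent\textbf{Gallery of Notation}: We write $\mathcal U=(U_1,\dots,U_N)$ and $\avg A_j=\frac1N\sum_{j=1}^NA_j$; an index $j=0$ is never included in an average. The symbols $\|\cdot\|$, $\|\cdot\|_F$, and $\smin$ denote the operator norm, the Frobenius norm, and the least singular value. For a square matrix, $\re A=\frac12(A+A^\dagger)$, and $A\succeq c$ means that $A-cI$ is positive semidefinite. The inner product on $\mathbb C^d$ is linear in its second argument and has norm $|\cdot|$. The upper right Dini derivative is $D^+$. Null sets refer to Haar measure.

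\section{Previous results and the ancillary frame}\label{sec:2}

\subsection{The Lohe and Winfree matrix models}
We recall the two closest results for comparison. Neither is used in the proofs.

\begin{theorem}[\cite{HR16}, as stated in \cite{CHP}]
Let $D_F=\max_{j,k}\|\Omega_j-\Omega_k\|_F>0$ and $\kappa>\kappa_e>\frac{54}{17}D_F$. Let $\alpha\in(\sqrt{2/3},\sqrt2)$ solve $\alpha-\alpha^3/2=D_F/\kappa_e$. If $\max_{j,k}\|U_j^0-U_k^0\|_F<\alpha$, then the solution to \eqref{A-1} exhibits asymptotic phase-locking at an exponential rate.
\end{theorem}

An operator-norm version with dimension-free constants is pointed out in \cite{Ry25}. In either norm, the admissible initial data have Haar measure exponentially small in $N$.

\begin{theorem}[{\cite[Theorem 4.1]{HLLLR}}]
Consider the unitary Winfree model
\begin{equation}\label{B-1}
\dot U_j=\Omega_jU_j+\frac{\kappa R}{2}(I-U_j^2),\qquad R=1+\frac1d\avg\re\tr U_k .
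\end{equation}
Suppose that $\alpha\in(\frac\pi3,\pi)$, that $\kappa\sin\alpha(1+\cos\alpha)>\max_j\|\Omega_j\|$, and that all eigenvalues of all $U_j^0$ have arguments in $[-\alpha,\alpha]$. Then the solution converges exponentially to an equilibrium.
\end{theorem}

\begin{remark}\label{R2.1}
Let $N$ be even, and in \eqref{A-1} give half of the oscillators the frequency $\ii\omega I$ and the other half $-\ii\omega I$. Then
\[
\frac{d}{dt}\arg\det U_j=\pm\omega d+\frac\kappa N\sum_k\operatorname{Im}\tr(U_kU_j^\dagger).
\]
When we average over one half, the interactions within that half cancel. The two averages therefore separate at a speed of at least $(2\omega-\kappa)d$. Hence no solution locks if $\kappa<2\omega$.
\end{remark}

We now replace $t$ by $\kappa t/2$ and each $\Omega_j$, $0\le j\le N$, by $2\Omega_j/\kappa$. Except in the statements of Theorems \ref{T4.1} and \ref{T5.1}, we work from here on with
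\begin{equation}\label{B-2}
\dot U_j=\Omega_jU_j+M-U_jM^\dagger U_j,\qquad M\coloneqq\avg U_k,\qquad \omega\le\frac16 .
\end{equation}
The last inequality is the condition $\kappa\ge12\omega$.

\begin{remark}\label{R2.2}
The order parameter $M$ can become singular even when all frequencies vanish. Take $N=3$, $d=2$, $U_1=I$, and $U_{2,3}=\left(\begin{smallmatrix}\cos\phi&\pm\sin\phi\\ \pm\sin\phi&-\cos\phi\end{smallmatrix}\right)$. Then \eqref{B-2} reduces to $\dot\phi=-\frac43\sin\phi\cos\phi$, and $M$ has the eigenvalue $\frac13(1-2\cos\phi)$. If $\phi(0)\in(\frac\pi3,\frac\pi2)$, this eigenvalue crosses zero.
\end{remark}

\subsection{Riccati flows}
We use the following estimate repeatedly; compare \cite[Lemma 4.5]{HLLLR}.

\begin{lemma}\label{L2.1}
If $\dot E=AE+EB+C$ with $\re A\preceq a$ and $\re B\preceq b$, then $D^+\|E\|\le(a+b)\|E\|+\|C\|$.
\end{lemma}
\begin{proof}
We have $E(t+h)=e^{hA}E(t)e^{hB}+hC+o(h)$, with $\|e^{hA}\|\le e^{ha}$ and $\|e^{hB}\|\le e^{hb}$.
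\end{proof}

For a piecewise continuous matrix path $\mu$ and $0\le j\le N$, let $\psi_j^\mu(t,Z^0)$ be the solution to
\begin{equation}\label{B-3}
\dot Z=\Omega_jZ+\mu-Z\mu^\dagger Z,\qquad Z(0)=Z^0 .
\end{equation}
Thus $U_j(t)=\psi_j^M(t,U_j^0)$.

\begin{lemma}\label{L2.2}
For $\|Z^0\|\le1$, the following assertions hold.
\begin{enumerate}
\item The solution exists for all $t\ge0$ and has norm at most one. It is unitary if $Z^0$ is unitary.
\item We have $\frac1{2\pi}\int_0^{2\pi}\psi_j^\mu(t,e^{\ii\theta}Z^0)\,d\theta=\psi_j^\mu(t,0)$.
\item We have $\|\psi_j^\mu(t,Z^0)-e^{t\Omega_j}Z^0\|\le2\int_0^t\|\mu\|$. If $\|\mu'\|\le1$, then
\[
\|\psi_j^\mu(t,Z^0)-\psi_j^{\mu'}(t,Z^0)\|\le e^{2t}\sup_{[0,t]}\|\mu-\mu'\|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The linear system $\dot x=\Omega_jx+\mu y$, $\dot y=\mu^\dagger x$ conserves $|x|^2-|y|^2$. Let $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ be its fundamental matrix. For every $v\in\mathbb C^d$,
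\[
|(aZ^0+b)v|^2-|(cZ^0+e)v|^2=|Z^0v|^2-|v|^2\le0 .
\]
Since the fundamental matrix is invertible, so is $cZ^0+e$. The matrix $(aZ^0+b)(cZ^0+e)^{-1}$ solves \eqref{B-3}, which proves (1). It is holomorphic in $Z^0$ near the closed unit ball, so (2) is the mean value property. The first bound in (3) follows from Duhamel's formula. For the second, the norm $\Delta$ of the difference satisfies $D^+\Delta\le2\Delta+2\|\mu-\mu'\|$.
\end{proof}

\subsection{The ancillary frame}
Let $Z_0,\dots,Z_N$ solve \eqref{B-3} with $\mu=M$ and frequencies $\Omega_0,\dots,\Omega_N$. As long as $Z_0$ is invertible, we set
\[
F_j\coloneqq Z_jZ_0^{-1},\qquad m\coloneqq MZ_0^{-1},\qquad P\coloneqq Z_0Z_0^\dagger .
\]

\begin{lemma}\label{L2.3}
We have $\dot Z_0=(\Omega_0+m-Pm^\dagger)Z_0$ and
\begin{align}
\dot F_j&=\Omega_jF_j-F_j\Omega_0+(I-F_j)m+F_jPm^\dagger(I-F_j),\label{B-4}\\
D^+\|F_j-I\|&\le\omega-\bigl(\lmin(\re m)+\lmin(\re(F_jPm^\dagger))\bigr)\|F_j-I\|.\label{B-5}
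\end{align}
\end{lemma}
\begin{proof}
The two identities follow by substituting $M=mZ_0$ and $Z_j=F_jZ_0$ into \eqref{B-3}. For $E=F_j-I$, equation \eqref{B-4} reads
\[
\dot E=(\Omega_j-F_jPm^\dagger)E-E(\Omega_0+m)+(\Omega_j-\Omega_0),
\]
and Lemma \ref{L2.1} gives \eqref{B-5}.
\end{proof}

In particular, we may take $Z_j=U_j$ and let $Z_0=V$ be unitary, with any prescribed value at any one time. Then $P=I$, and the matrices $W_j\coloneqq U_jV^\dagger$ solve the closed autonomous system
\begin{equation}\label{B-6}
\dot W_j=\Omega_jW_j-W_j\Omega_0+(I-W_j)m+W_jm^\dagger(I-W_j),\qquad m=\avg W_k,
\end{equation}
while $\dot V=(\Omega_0+m-m^\dagger)V$. If $\Omega_0=0$ and $m$ is replaced by the scalar $R$, then \eqref{B-6} becomes \eqref{B-1} with $\kappa=2$.

\section{Relaxation from a majority cluster}\label{sec:3}

In this section, we show that a cluster containing most of the oscillators almost always absorbs the others. We call $G\subset[N]$ a \emph{majority} if $|G|\ge\frac{199}{200}N$. For a solution $\mathcal W$ to \eqref{B-6}, we set $\rho_G\coloneqq\max_{j\in G}\|W_j-I\|$.

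\subsection{Trapping and finite-time entrance}

\begin{lemma}\label{L3.1}
Let $G$ be a majority. The set $\{\rho_G\le\frac1{10}\}$ is positively invariant, and every solution with $\rho_G(0)\le\frac34$ enters it in finite time. On this set, $\|m-I\|\le\frac18$.
\end{lemma}
\begin{proof}
A unitary matrix $W$ satisfies $\re W=I-\frac12(W-I)^\dagger(W-I)$. For $j,k\in G$, we have $\|W_jW_k^\dagger-I\|\le2\rho_G$. Hence, for $j\in G$,
\[
\re m\succeq1-\tfrac12\rho_G^2-\tfrac1{100},\qquad \re(W_jm^\dagger)\succeq1-2\rho_G^2-\tfrac1{100}.
\]
By \eqref{B-5},
\[
D^+\rho_G\le\tfrac16-\rho_G\bigl(\tfrac{99}{50}-\tfrac52\rho_G^2\bigr).
\]
The right-hand side is convex in $\rho_G\ge0$ and is less than $-\frac1{50}$ at $\frac1{10}$ and at $\frac34$. This proves the first two claims. Finally, $\|m-I\|\le\rho_G+\frac1{100}$.
\end{proof}

To follow the oscillators outside $G$, we linearize their equations. A \emph{test vector} of the $j$-th oscillator is a solution $y$ to
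\begin{equation}\label{C-1}
\dot y=(\Omega_0+m-m^\dagger)y+m^\dagger x,\qquad x\coloneqq W_jy .
\end{equation}
By \eqref{B-6}, we have $\dot x=\Omega_jx+my$. For $y\neq0$, we set $c\coloneqq\re\langle x,y\rangle/|y|^2\in[-1,1]$.

\begin{lemma}\label{L3.2}
Suppose that $\rho_G(0)\le\frac1{10}$ for a majority $G$. Every nonzero test vector satisfies
\[
\Bigl|\frac{d}{dt}\log|y|-c\Bigr|\le\frac18,\qquad\text{and}\qquad \dot c\ge\frac1{48}\quad\text{whenever }|c|\le\frac34 .
\]
\end{lemma}
\begin{proof}
We have $\frac12\frac{d}{dt}|y|^2=\re\langle x,my\rangle$ and $|x|=|y|$, so the first claim follows from $\|m-I\|\le\frac18$. Next,
\begin{align*}
\frac{d}{dt}\re\langle x,y\rangle
&=\re\bigl[\langle(\Omega_j-\Omega_0)x,y\rangle+\langle my,y\rangle+\langle mx,x\rangle+\langle x,(m-m^\dagger)y\rangle\bigr]\\
&\ge\bigl(-\tfrac16+\tfrac78+\tfrac78-\tfrac14\bigr)|y|^2=\tfrac43|y|^2 .
\end{align*}
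Therefore $\dot c\ge\frac43-2c^2-\frac14|c|$, which is at least $\frac1{48}$ for $|c|\le\frac34$.
\end{proof}

We call a nonzero test vector \emph{growing} if $c\ge\frac34$ for all $t\ge0$, and \emph{decaying} if $c\le-\frac34$ for all $t\ge0$. By Lemma \ref{L3.2},
\begin{equation}\label{C-2}
\frac{d}{dt}\log|y|\in\Bigl[\frac58,\frac98\Bigr]\quad\text{or}\quad\frac{d}{dt}\log|y|\in\Bigl[-\frac98,-\frac58\Bigr],
\end{equation}
respectively. For $j\in G$, all nonzero test vectors are growing.

\subsection{Exponential stability}
Let $\mathcal W$ and $\mathcal W'$ be two solutions to \eqref{B-6}, and set
\[
h\coloneqq m'-m,\qquad \Delta_j\coloneqq\|W_j'-W_j\|,\qquad\text{so that}\qquad\|h\|\le\avg\Delta_j .
\]
For test vectors $y$ and $y'$ of the $j$-th oscillator in the two solutions, we define the pairing
\[
\beta\coloneqq\langle x,x'\rangle-\langle y,y'\rangle=\langle y,(W_j^\dagger W_j'-I)y'\rangle .
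\]
Then $\Delta_j(t)$ is the supremum of $|\beta(t)|$ over $|y(t)|=|y'(t)|=1$. When we differentiate $\beta$ using \eqref{C-1}, the frequency terms cancel, and we obtain
\[
\dot\beta=\langle x-y,hy'\rangle-\langle y,h^\dagger(x'-y')\rangle .
\]
Consequently,
\begin{equation}\label{C-3}
|\dot\beta|\le\bigl(\|W_j-I\|+\|W_j'-I\|\bigr)\|h\|\,|y|\,|y'|.
\end{equation}
If both solutions satisfy $\rho_G(0)\le\frac1{10}$ and $j\in G$, then \eqref{C-2} and \eqref{C-3} give
\begin{equation}\label{C-4}
\Delta_j(t)\le e^{-5t/4}\Delta_j(0)+\frac15\int_0^te^{-5(t-s)/4}\|h(s)\|\,ds .
\end{equation}

Let $\mathcal B$ be the set of initial data for \eqref{B-2} such that $\max_j\|U_j(t)-V\|<\frac34$ for some $t\ge0$ and some $V\in\Ud$. This set is open. The next proposition identifies it as the basin of a phase-locked state. It is a version of the local theory of \cite{HR16,Ry25} with the constants that we need.

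\begin{proposition}\label{P3.1}
There exist $W_j^\infty\in\Ud$ with $\|W_j^\infty-I\|\le\frac1{10}$ and a skew-Hermitian matrix $\Lambda$ such that $(W_j^\infty e^{t\Lambda})_j$ solves \eqref{B-2}. Moreover, $\mathcal U^0\in\mathcal B$ if and only if there is $V^\infty\in\Ud$ with
\begin{equation}\label{C-5}
\max_j\|U_j(t)-W_j^\infty e^{t\Lambda}V^\infty\|=O(e^{-t}),\qquad t\to\infty .
\end{equation}
\end{proposition}
\begin{proof}
Take $G=[N]$. On the compact invariant set $\{\rho_{[N]}\le\frac1{10}\}$, estimate \eqref{C-4} and Gronwall's lemma yield $\max_j\Delta_j(t)\le e^{-t}\max_j\Delta_j(0)$. As in \cite{HLLLR}, we apply this to a solution and its time translates. It follows that the solution is Cauchy as $t\to\infty$. Its limit $\mathcal W^\infty$ is an equilibrium of \eqref{B-6}, and it attracts the whole set at the rate $e^{-t}$. Put $m^\infty=\avg W_j^\infty$ and $\Lambda=\Omega_0+m^\infty-(m^\infty)^\dagger$. Then $(W_j^\infty e^{t\Lambda})_j$ solves \eqref{B-2}.

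If $\mathcal U^0\in\mathcal B$, we start the ancillary oscillator at the time and the point $V$ given by the definition of $\mathcal B$. By Lemma \ref{L3.1}, $W_j=W_j^\infty+O(e^{-t})$. Hence $\frac{d}{dt}(e^{-t\Lambda}V)=O(e^{-t})$, and \eqref{C-5} follows. The converse is immediate.
\end{proof}

\subsection{Relaxation dynamics}
Let $\mathcal A$ be the open set of configurations for which there are $V\in\Ud$ and a majority $G$ with $\max_{j\in G}\|U_j-V\|<\frac34$.

\begin{proposition}\label{P3.2}
The set $\mathcal A\setminus\mathcal B$ is null.
\end{proposition}
\begin{proof}
The center $V$ may be taken from a countable dense set, and right multiplication by $V^\dagger$ preserves Haar measure. By Lemma \ref{L3.1}, it suffices to fix a majority $G$ and prove that almost every solution to \eqref{B-6} with $\rho_G(0)\le\frac1{10}$ reaches the set $\{\rho_{[N]}<\frac34\}$.

\step{A}{Reduction to settled configurations}
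We call $\mathcal W^0$ \emph{settled} if $\rho_G(0)\le\frac1{10}$ and, for each $k\in[N]$, the $d$-dimensional space of test vectors splits as $E_k^-\oplus E_k^+$, where all nonzero elements of $E_k^-$ are decaying and all nonzero elements of $E_k^+$ are growing.

Every solution with $\rho_G(0)\le\frac1{10}$ is settled from some time on. Indeed, let $E_k^-$ be the space of bounded test vectors, and let $E_k^+$ be any complement. By Lemma \ref{L3.2}, a nonzero test vector either is decaying, or eventually satisfies $c>\frac34$ forever and is unbounded. So the nonzero elements of $E_k^-$ are decaying. By compactness of the unit sphere in $E_k^+$, all its nonzero elements satisfy $c>\frac34$ after a common time.

If a settled configuration has $E_k^-=0$ for all $k$, then $\re W_k\succeq\frac34$, and hence $\rho_{[N]}\le1/\sqrt2<\frac34$. The flow consists of diffeomorphisms, so it remains to show that
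\[
\Sigma_j\coloneqq\{\mathcal W^0:\ \mathcal W^0\text{ is settled with }E_j^-\ne0\}
\]
is null for each $j$. The set $\Sigma_j$ is closed, by compactness of Grassmannians and because no test vector is both growing and decaying. If it is nonempty, then $j\notin G$, and therefore $N\ge200$.

\step{B}{Comparison of two settled solutions}
Let $\mathcal W^0$ and $\mathcal W'^{\,0}$ be settled, and put $\Theta\coloneqq\sup_{t\ge0}e^{-t}\|h(t)\|\le2$. We claim that
\begin{equation}\label{C-6}
\Theta\le12\avg\Delta_k(0).
\end{equation}
For $k\in G$, estimate \eqref{C-4} gives $\Delta_k(t)\le(\Delta_k(0)+\frac1{10}\Theta)e^t$.

Let $k\notin G$. By \eqref{C-3}, $|\dot\beta|\le4\Theta e^t|y||y'|$. If both $y$ and $y'$ are decaying, then $\frac{d}{dt}\log(|y||y'|)\le-\frac54$ and $\beta\to0$. Integration over $[t,\infty)$ gives
\begin{equation}\label{C-7}
|\beta(t)|\le16\,\Theta e^t|y(t)||y'(t)|.
\end{equation}
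If one of them is growing and the other is growing or decaying, then $\frac{d}{dt}\log(|y||y'|)\ge-\frac12$. Integration over $[0,t]$ gives
\begin{equation}\label{C-8}
|\beta(t)|\le(\Delta_k(0)+8\Theta)e^t|y(t)||y'(t)|.
\end{equation}

To combine these bounds, let $v_\pm$ be unit vectors that are values at time $t$ of elements of $E_k^\pm$. Then
\[
\tfrac32\le\tr\bigl[(\re W_k)(v_+v_+^\dagger-v_-v_-^\dagger)\bigr]\le2\sqrt{1-|\langle v_+,v_-\rangle|^2}.
\]
Hence the projections associated with the splitting at time $t$ have norm at most $\frac43$. We decompose $y$ and $y'$, and use \eqref{C-7} once and \eqref{C-8} three times:
\[
\Delta_k(t)\le\tfrac{16}9\bigl(3\Delta_k(0)+40\Theta\bigr)e^t\le\bigl(6\Delta_k(0)+72\Theta\bigr)e^t .
\]
Averaging over all $k$ yields $\Theta\le6\avg\Delta_k(0)+(\frac1{10}+\frac{72}{200})\Theta$, which proves \eqref{C-6}.

\step{C}{Each phase circle meets $\Sigma_j$ in a finite set}
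Suppose that two distinct points of $\Sigma_j$ differ only in the $j$-th component, with $W_j'(0)=e^{\ii\theta}W_j(0)$. Choose decaying test vectors $y,y'$ of the $j$-th oscillator with $|y(0)|=|y'(0)|=1$. Then
\[
\beta(0)=(e^{\ii\theta}-1)\langle y(0),y'(0)\rangle,\qquad\avg\Delta_k(0)=\frac{|e^{\ii\theta}-1|}{N}.
\]
By \eqref{C-6} and \eqref{C-7},
\[
|\langle y(0),y'(0)\rangle|\le\frac{192}{N}\le\frac{24}{25}.
\]
A family of unit vectors in $\mathbb C^d$ that satisfies this bound pairwise is finite. Thus $\Sigma_j$ meets every orbit of the measure-preserving circle action $W_j\mapsto e^{\ii\theta}W_j$ in a finite set. By Fubini's theorem, $\Sigma_j$ is null.
\end{proof}

\section{Phase-locking at a universal coupling strength}\label{sec:4}

In this section, we show that a majority cluster emerges from disorder. Only the scalar phases need to be random. We fix arbitrary $\widehat U_1,\dots,\widehat U_N\in\Ud$ and take
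\[
U_j^0=e^{\ii\theta_j}\widehat U_j,\qquad\theta_1,\dots,\theta_N\text{ independent and uniform on }[0,2\pi).
\]
We assume that $N$ is large. All constants, $o(1)$ terms, and lower bounds on $N$ depend only on $d$ and on an upper bound for $\|\Omega_0\|$. We set
\[
T\coloneqq2\log N,\qquad t_0\coloneqq\tfrac1{10}\log N,\qquad\nu\coloneqq N^{-1/2}\log^2N,
\]
and
\[
Z_j(t)\coloneqq\psi_j^M(t,0)\quad(0\le j\le N),\qquad\xi\coloneqq M-\avg Z_j,\qquad\xi^0\coloneqq\avg e^{t\Omega_j}U_j^0 .
\]

\subsection{A uniform law of large numbers}
If $M$ were deterministic, then $Z_j$ would be the mean of $U_j$ by Lemma \ref{L2.2}(2). The dependence of $M$ on the data is harmless, because its possible paths have small metric entropy.

\begin{lemma}\label{L4.1}
With probability at least $1-N^{-1}$, for all $t\in[0,T]$,
\begin{gather}
\|\xi\|\le\nu,\qquad\|\xi-\xi^0\|\le\nu\int_0^t\|M\|+N^{-1},\label{D-1}\\
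\avg\|U_j-Z_j\|_F^2\le\avg\tr(I-Z_j^\dagger Z_j)+\nu .\label{D-2}
\end{gather}
\end{lemma}
\begin{proof}
\step{A}{A net of paths}
Regard $U_j$ and $U_j^\dagger$ as independent variables. They solve a polynomial system whose vector field is bounded and Lipschitz, uniformly in $N$, on the ball of radius $2$ in the maximum of the operator norms. By Picard iteration in complex time, there is $\tau>0$, independent of $N$, such that $M$ extends holomorphically, with $\|M\|\le2$, to the disc of radius $\tau$ about any real time $t_*$.

The Taylor coefficients of $s\mapsto M(t_*+\tau s)$ thus have norm at most $2$. Truncate the series at degree $n=\lceil10\log N\rceil$, and round each coefficient to a fixed $2^{-n}$-net of the ball of radius $2$. On $0\le s\le\frac12$, the error is at most $2^{2-n}\le N^{-6}$. We do this on each of $O(\log N)$ consecutive intervals. This produces a deterministic family $\mathcal N$ of piecewise polynomial paths, bounded by $4$, such that
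\[
\log|\mathcal N|\le C\log^3N
\]
and every possible path $M$ is within $N^{-6}$ of some $\mu\in\mathcal N$ on $[0,T]$.

\step{B}{Concentration}
Fix $\mu\in\mathcal N$ and $t\in[0,T]\cap N^{-2}\mathbb Z$, and set $D_j=\psi_j^\mu(t,U_j^0)-\psi_j^\mu(t,0)$. By Lemma \ref{L2.2}, each of the three families
\[
D_j,\qquad D_j-e^{t\Omega_j}U_j^0,\qquad\tr\bigl(\psi_j^\mu(t,0)^\dagger D_j\bigr)
\]
consists of independent centered variables. They are bounded by $2$, $4\int_0^t\|\mu\|$, and $2d$, respectively. Hoeffding's inequality \cite{Hoe} states that independent centered real variables with $|X_j|\le b$ satisfy $\mathbb P(|\avg X_j|>bs)\le2e^{-Ns^2/2}$. We apply it to the real and imaginary parts of the entries. Outside an event of probability $Ce^{-c\log^4N}$, the three averages are bounded by $\frac\nu2$, $\frac\nu2\int_0^t\|\mu\|$, and $\frac\nu4$. By a union bound, this holds for all such $\mu$ and $t$ with probability at least $1-N^{-1}$.

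By Lemma \ref{L2.2}(3) and $e^{2T}=N^4$, replacing $M$ by its approximation $\mu$ changes each average by $O(N^{-2})$. The same is true for rounding $t$ to the grid. This gives \eqref{D-1}. For \eqref{D-2}, we use in addition the identity
\[
\|U-Z\|_F^2=\tr(I-Z^\dagger Z)-2\re\tr\bigl(Z^\dagger(U-Z)\bigr),\qquad U\in\Ud. \qedhere
\]
\end{proof}

\subsection{Finite-time entrance into the invariant cone}
We need two elementary lemmas.

\begin{lemma}\label{L4.2}
Suppose that $z_0,\dots,z_N\in\mathbb C^d$ solve
\[
\dot z_j=\Omega_jz_j+\avg z_k+f_j,\qquad|f_j|\le\sigma,\qquad0\le j\le N,
\]
and that $z_0(0)=\dots=z_N(0)$. Then $a\coloneqq\max_j|z_j-z_0|$ and $b\coloneqq|z_0|$ satisfy
\[
4a\le b+36\sigma e^{t/4}.
\]
If $\sigma=0$, then also $b(t)\ge e^{3t/4}b(0)$. The same holds when every $\Omega_j$ is replaced by $-\Omega_j$.
\end{lemma}
\begin{proof}
We have $\frac{d}{dt}(z_j-z_0)=\Omega_j(z_j-z_0)+(\Omega_j-\Omega_0)z_0+f_j-f_0$. By skew-Hermiticity, for almost every $t$,
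\[
\dot a\le\tfrac16b+2\sigma,\qquad\dot b\ge b-a-\sigma .
\]
So $g=4a-b$ satisfies $\dot g\le a-\frac13b+9\sigma\le\frac14g+9\sigma$ and $g(0)\le0$. This proves the first claim. If $\sigma=0$, it implies $\dot b\ge\frac34b$.
\end{proof}

\begin{lemma}\label{L4.3}
Let $A_1,\dots,A_N$ be deterministic matrices whose singular values lie in $[\frac34,\frac54]$. For $0<\varepsilon\le1$,
\[
\mathbb P\Bigl(\smin\Bigl(N^{-1/2}\sum_je^{\ii\theta_j}A_j\Bigr)\le\varepsilon\Bigr)\le C_d\bigl(\varepsilon^{1/d}+\varepsilon^{-3}N^{-1/2}\bigr).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:1}.
\end{proof}

\begin{proposition}\label{P4.1}
With probability at least $1-CN^{-1/(40d)}$, the bounds \eqref{D-1}--\eqref{D-2} hold on $[0,T]$, and
\begin{equation}\label{D-3}
\smin(Z_0(t_0))\ge\tfrac12N^{-9/20},\qquad\max_j\|Z_j(t_0)Z_0(t_0)^{-1}-I\|\le\tfrac3{10}.
\end{equation}
\end{proposition}
\begin{proof}
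We work on the event of Lemma \ref{L4.1}.

\step{A}{Linearization}
Let $z=\max_{0\le j\le N}\|Z_j\|$. Since $z\le2\int_0^t\|M\|$ and $\|M\|\le z+\nu$, both $z$ and $\|M\|$ are at most $\nu e^{2t}$. Using $e^{t_0}=N^{1/10}$ and \eqref{D-1}, we find
\begin{equation}\label{D-4}
\|\xi-\xi^0\|+\|Z_jM^\dagger Z_j\|\le N^{-3/4}\qquad\text{on }[0,t_0].
\end{equation}
Let $Y_j$ solve the linear system
\[
\dot Y_j=\Omega_jY_j+\avg Y_k,\qquad Y_j(0)=U_j^0,\qquad j\in[N].
\]
The matrices $\widetilde Y_j=Z_j+e^{t\Omega_j}U_j^0$ satisfy $M=\avg\widetilde Y_j+\xi-\xi^0$. They solve the same system with the forcing $\xi-\xi^0-Z_jM^\dagger Z_j$. By \eqref{D-4} and Gronwall's lemma, $\|\widetilde Y_j-Y_j\|\le e^{t_0}N^{-3/4}$ on $[0,t_0]$. Hence
\begin{equation}\label{D-5}
\|M(t_0)-\avg Y_j(t_0)\|\le2N^{-13/20}.
\end{equation}

\step{B}{The least singular value}
Consider the deterministic adjoint system
\[
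\dot\Gamma_j=-\Omega_j\Gamma_j+\avg\Gamma_k,\qquad\Gamma_j(0)=I,\qquad0\le j\le N .
\]
We apply Lemma \ref{L4.2} with $\sigma=0$ to $z_j=\Gamma_jv$, for each $v\in\mathbb C^d$. This gives
\[
\smin(\Gamma_0(t_0))\ge N^{3/40},\qquad\|\Gamma_j(t_0)\Gamma_0(t_0)^{-1}-I\|\le\tfrac14 .
\]
Differentiation shows that $\avg\Gamma_j(t_0-s)^\dagger Y_j(s)$ is independent of $s$. Therefore
\[
\avg Y_j(t_0)=\Gamma_0(t_0)^\dagger\avg e^{\ii\theta_j}A_j,\qquad A_j\coloneqq\bigl(\Gamma_j(t_0)\Gamma_0(t_0)^{-1}\bigr)^\dagger\widehat U_j .
\]
Lemma \ref{L4.3} applies with $\varepsilon=N^{-1/40}$. Outside an event of probability $CN^{-1/(40d)}$, we obtain $\smin(\avg Y_j(t_0))\ge N^{3/40-1/2-1/40}=N^{-9/20}$. By \eqref{D-5},
\begin{equation}\label{D-6}
\smin(M(t_0))\ge(1-o(1))N^{-9/20}.
\end{equation}

\step{C}{Entrance into the cone}
For a unit vector $v$, the vectors $z_j=Z_jv$ satisfy the hypotheses of Lemma \ref{L4.2} on $[0,t_0]$, with $f_j=(\xi-Z_jM^\dagger Z_j)v$ and $\sigma=2\nu$. Since $\nu e^{t_0/4}=o(N^{-9/20})$, at time $t_0$ we have
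\[
a\le\tfrac14b+o(N^{-9/20}),\qquad|Mv|\le b+a+\nu,
\]
uniformly in $v$. Together with \eqref{D-6}, these bounds give $b\ge\frac12N^{-9/20}$ and $a\le\frac3{10}b$. This is \eqref{D-3}.
\end{proof}

\subsection{Relaxation dynamics}
The singular values of $M$ grow at different rates, so some of them may reach order one while others are still a negative power of $N$. The cone \eqref{D-3} survives this regime because the estimate \eqref{B-5} can be used for every $P$ with $0\preceq P\preceq1$.

\begin{proposition}\label{P4.2}
On the event of Proposition \ref{P4.1}, we have $\mathcal U(T)\in\mathcal A$.
\end{proposition}
\begin{proof}
We use the variables $F_j,m,P$ of Lemma \ref{L2.3} and write $p=\lmin(P)$.

\step{A}{Invariance of the cone}
Note that $m=\avg F_j+\xi Z_0^{-1}$. Consider the maximal subinterval of $[t_0,T]$, starting at $t_0$, on which $Z_0$ is invertible and
\begin{equation}\label{D-7}
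\max_j\|F_j-I\|<\tfrac13,\qquad\|m-I\|<\tfrac13 .
\end{equation}
It is nontrivial by \eqref{D-1} and \eqref{D-3}. Since $0\preceq P\preceq1$, polarization gives $\re\langle u,Pw\rangle\ge-\frac14|u-w|^2$ for all $u,w\in\mathbb C^d$. On our interval, therefore,
\[
\re m\succeq\tfrac23,\qquad\re(F_jPm^\dagger)\succeq-\tfrac14\|F_j-m\|^2\ge-\tfrac19 .
\]
By \eqref{B-5}, $D^+\|F_j-I\|\le\frac16-\frac59\|F_j-I\|$. Hence $\|F_j-I\|\le\frac3{10}$ persists.

The function $p$ is locally Lipschitz. At a time of differentiability, let $v$ be a unit eigenvector of $P$ for $p$. The equation for $Z_0$ gives
\begin{equation}\label{D-8}
\dot p=\langle v,\dot Pv\rangle=2p(1-p)\re\langle v,mv\rangle\ge\tfrac43p(1-p).
\end{equation}
Thus $\smin(Z_0)=\sqrt p$ is nondecreasing, and
\[
\|m-I\|\le\tfrac3{10}+2\nu N^{9/20}=\tfrac3{10}+o(1).
\]
These bounds improve \eqref{D-7}, so they hold on all of $[t_0,T]$.

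\step{B}{Approach to the unitary group}
Since $p(t_0)\ge\frac14N^{-9/10}$, comparison of \eqref{D-8} with the logistic equation yields
\[
1-p(t)\le4N^{9/10}e^{-4(t-t_0)/3}\le4N^{-3/10},\qquad t\in[\log N,T].
\]
By \eqref{D-7} and polarization, $\re(F_j^\dagger m)\succeq\frac49-\frac19=\frac13$. On $[\log N,T]$, we deduce that
\[
\re(Z_j^\dagger M)=Z_0^\dagger\re(F_j^\dagger m)Z_0\succeq\tfrac14 .
\]
By \eqref{B-3}, the matrix $Q_j=I-Z_j^\dagger Z_j$ solves $\dot Q_j=-Z_j^\dagger MQ_j-Q_jM^\dagger Z_j$. Lemma \ref{L2.1} now gives $\|Q_j(T)\|\le N^{-1/2}$.

\step{C}{Formation of the cluster}
Let $V$ be the unitary polar factor of $Z_0(T)$. Then $\|Z_0(T)-V\|\le1-\sqrt{p(T)}=o(1)$, and hence $\|Z_j(T)-V\|\le\frac3{10}+o(1)$ for all $j$. By \eqref{D-2} and Step B,
\[
\avg\|U_j(T)-Z_j(T)\|_F^2\le dN^{-1/2}+\nu=o(1).
\]
By Markov's inequality, all but $o(N)$ of the matrices $U_j(T)$ lie within distance $\frac12$ of $V$.
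\end{proof}

We state the result in the original variables.

\begin{theorem}\label{T4.1}
Suppose that the system parameters in \eqref{A-1} satisfy
\[
\kappa\ge12\max_{j\in[N]}\|\Omega_j-\Omega_0\|,\qquad\|\Omega_0\|\le L\kappa .
\]
Let $\mathcal U^0$ have an absolutely continuous law on $\Ud^N$ that is invariant under all maps $(U_j)_j\mapsto(e^{\ii\theta_j}U_j)_j$, for example the Haar measure. Then the following assertions hold.
\begin{enumerate}
\item \emph{(Existence of a phase-locked state)}: System \eqref{A-1} has a solution $(W_j^\infty e^{t\Lambda})_j$, determined by the system parameters, with $\|W_j^\infty-I\|\le\frac1{10}$.
\item \emph{(Exponential relaxation)}: With probability at least $1-C(d,L)N^{-1/(40d)}$, there is $V^\infty\in\Ud$ such that
\begin{equation}\label{D-9}
\max_{j\in[N]}\|U_j(t)-W_j^\infty e^{t\Lambda}V^\infty\|=O(e^{-\kappa t/2}),\qquad t\to\infty .
\end{equation}
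In particular, $U_jU_k^\dagger\to W_j^\infty(W_k^\infty)^\dagger$ for all $j,k\in[N]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (1) is part of Proposition \ref{P3.1}. For (2), we may assume that $N$ is large, by enlarging $C(d,L)$. By invariance, $\mathcal U^0$ has the same law as $(e^{\ii\theta_j}\widehat U_j)_j$, where $\widehat{\mathcal U}$ is a copy of $\mathcal U^0$ independent of the uniform phases. We condition on $\widehat{\mathcal U}$ and apply Propositions \ref{P4.1} and \ref{P4.2}. This shows that $\mathcal U(T)\in\mathcal A$ with the stated probability. The law of $\mathcal U(T)$ is absolutely continuous, so the event $\mathcal U(T)\in\mathcal A\setminus\mathcal B$ has probability zero by Proposition \ref{P3.2}. Finally, Proposition \ref{P3.1} gives \eqref{D-9}.
\end{proof}

\begin{remark}
The conclusion concerns all $N$ oscillators and infinite time. In the original time variable, the majority cluster is present at time $4\kappa^{-1}\log N$. The dimension affects how large $N$ must be, but it does not affect the coupling threshold.
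\end{remark}

\section{Almost global phase-locking}\label{sec:5}

In this section, we fix $N$ and $d$ and show that the exceptional set is null when $\omega$ is small. All constants depend only on $N$ and $d$. We regard $\Ud^N$ as a submanifold of $\mathbb E=(\mathbb C^{d\times d})^N$, with the inner product $(v,v')=\avg\re\tr(X_j^\dagger X_j')$ for $v=(X_j)_j$ and $v'=(X_j')_j$, and with the associated norm $|\cdot|$.

The Riemannian gradient of $f(\mathcal U)=\|M\|_F^2$ is $\mathsf X(\mathcal U)=(M-U_jM^\dagger U_j)_j$. By \eqref{B-2}, the configuration $u(t)=(e^{-t\Omega_0}U_j(t))_j$ solves
\begin{equation}\label{E-1}
\dot u=\mathsf X(u)+\mathsf Y_tu,
\end{equation}
where $\mathsf Y_t$ multiplies the $j$-th component on the left by $e^{-t\Omega_0}(\Omega_j-\Omega_0)e^{t\Omega_0}$. Thus $\mathsf Y_t$ is a linear map of norm at most $\omega$.

Let $\mathcal C$ be the set of critical points of $f$ that are not synchronized, that is, not of the form $(V,\dots,V)$. It contains degenerate continua. A perturbed solution may drift along them, so the instability of each single point does not suffice for our purpose. We will use a spectral gap that holds uniformly on $\mathcal C$.

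\subsection{A spectral gap at the critical points}

\begin{lemma}\label{L5.1}
Set $\lambda=1/(N\,d!)$. The following assertions hold.
\begin{enumerate}
\item The function $f$ has finitely many critical values, and $\mathcal C$ is compact.
\item At each point of $\mathcal C$, the Hessian of $f$ has no eigenvalue in $(-\lambda,0)$.
\item At each point of $\mathcal C$, the Hessian of $f$ has an eigenvalue at least $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{A}{Structure of the critical points}
Let $\mathcal U$ be critical. After a common right multiplication, we may assume that $M$ is Hermitian and $M\succeq0$. The equation $M=U_jMU_j$ says that $S_j\coloneqq MU_j$ is Hermitian. So $M^2=S_jS_j^\dagger=S_j^\dagger S_j=U_j^\dagger M^2U_j$, and $U_j$ commutes with $M$. We record that
\begin{equation}\label{E-2}
S_j=MU_j=U_jM,\qquad S_jU_j=U_jS_j=M,\qquad S_j^2=M^2 .
\end{equation}
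On an eigenspace of $M$ with eigenvalue $p>0$ and dimension $n$, each $U_j$ is both Hermitian and unitary, and so has integer trace. Averaging gives $pn\in\frac1N\mathbb Z$. Hence all eigenvalues of $M$ and of the $S_j$ lie in $\lambda\mathbb Z$, and there are finitely many critical values. The synchronized states form the level set $\{f=d\}$, so (1) follows.

\step{B}{Negative eigenvalues}
For a matrix $B$, let $\mathsf JB=\frac12(B-U_jB^\dagger U_j)_j$ be the tangential projection of $(B,\dots,B)$. On tangent vectors $v=(X_j)_j$, its adjoint is $\mathsf J^*v=\avg X_j$. Differentiating $\mathsf X$, we find that the Hessian is $\mathsf H=\mathsf H_0+\mathsf H_1$, where
\[
\mathsf H_0=2\mathsf J\mathsf J^*,\qquad(\mathsf H_1v)_j=-S_jX_j-X_jS_j .
\]
By Step A, the eigenvalues of $\mathsf H_1$ lie in $\lambda\mathbb Z$. By \eqref{E-2},
\[
2(\mathsf H_1\mathsf JB)_j=(MB^\dagger-BM)U_j+U_j(B^\dagger M-MB).
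\]
Both matrices in parentheses are skew-Hermitian and independent of $j$. So $\mathsf H_1\mathsf JB$ is tangent to the orbit of $\mathcal U$ under common left and right multiplications. This orbit consists of critical points, and hence $\mathsf H_1\mathsf JB\in\ker\mathsf H$.

Now let $\mathsf Hv=\eta v$ with $v\neq0$ and $\eta<0$, and take $B=\mathsf J^*v$. Since $v\perp\ker\mathsf H$,
\[
\eta\|B\|_F^2=(v,\mathsf H\mathsf JB)=(v,\mathsf H_0\mathsf JB)=2|\mathsf JB|^2\ge0 .
\]
Thus $B=0$ and $\mathsf H_1v=\eta v$. Therefore $\eta\in\lambda\mathbb Z$, which proves (2).

\step{C}{A positive eigenvalue}
If every $S_j$ is positive definite, then \eqref{E-2} gives $S_j=M$ and $U_j=I$ for all $j$. At a point of $\mathcal C$, there are therefore an index $j$ and a unit vector $w$ with $S_jw=sw$ and $s\le0$. Let $v$ have the $j$-th component $\ii U_jww^\dagger$ and all other components zero. Then $|v|^2=1/N$ and
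\[
(v,\mathsf Hv)=\frac2{N^2}-\frac{2s}N\ge\frac2N|v|^2 .
\]
This proves (3).
\end{proof}

\subsection{Trapping near the critical set}

\begin{lemma}\label{L5.2}
Let $\delta>0$. If $\omega$ is small enough in terms of $\delta$, then every solution to \eqref{E-1} eventually stays within distance $\delta$ of the critical set of $f$.
\end{lemma}
\begin{proof}
By compactness, it suffices to show that eventually $|\mathsf X(u)|\le\delta'$, for a given $\delta'>0$. Since $|u|=\sqrt d$,
\[
\frac{d}{dt}f(u)\ge|\mathsf X(u)|\bigl(|\mathsf X(u)|-\omega\sqrt d\bigr).
\]
Suppose that $\omega\sqrt d\le\delta'/4$. If $|\mathsf X(u)|>\delta'$ at some time, then $|\mathsf X(u)|\ge\delta'/2$ during a subsequent interval of length $c\delta'$. During this interval, $f$ increases by at least $c\delta'^3/8$.

Choose $\epsilon>0$ so that $2\epsilon<c\delta'^3/8$ and the closed intervals of radius $\epsilon$ about the critical values are disjoint. Where $f$ is outside the interiors of these intervals, $|\mathsf X|$ is bounded below. For small $\omega$, the derivative of $f(u)$ is bounded below there by a positive constant. So $f(u(t))$ can leave an interval only upward, and it eventually stays in one of them. From then on, an increase by $c\delta'^3/8$ is impossible.
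\end{proof}

\begin{proposition}\label{P5.1}
There is $\delta>0$ such that, for all sufficiently small $\omega$, the initial data whose solutions to \eqref{E-1} eventually stay within distance $\delta$ of $\mathcal C$ form a null set.
\end{proposition}
\begin{proof}
For $u\in\Ud^N$ near $\mathcal C$, the number $-\lambda/2$ is not an eigenvalue of the Riemannian Hessian of $f$. Let $\Pi(u)$ be the orthogonal projection of $\mathbb E$ onto the span of the eigenvectors with eigenvalues below $-\lambda/2$. Let $\mathcal E(u)$ be the span of the other eigenvectors. Both depend smoothly on $u$. We set
\[
q(u,v)\coloneqq|\Pi(u)v|^2/|v|^2,\qquad0\neq v\in\mathbb E,
\]
and denote by $\mathcal O$ the closed $\delta$-neighborhood of $\mathcal C$ in $\Ud^N$. We will choose small constants in the order $\alpha$, $r$, $\delta$, $\omega$.

For $u\in\mathcal O$, let $u_*\in\mathcal C$ be a nearest point, and let $\mathsf H_*$ be the Hessian at $u_*$, extended by zero on the normal space. By Lemma \ref{L5.1},
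\begin{equation}\label{E-3}
\mathsf H_*\preceq-\lambda\ \text{ on }\operatorname{ran}\Pi(u_*),\qquad\mathsf H_*\succeq0\ \text{ on }\ker\Pi(u_*),\qquad\tr\bigl(\mathsf H_*|_{\mathcal E(u_*)}\bigr)\ge\lambda .
\end{equation}
If $u'\in\Ud^N$ and $v=u'-u$ has length at most $r$, then the component of $v$ normal to $\Ud^N$ at $u_*$ is $O((r+\delta)|v|)$. Hence
\begin{equation}\label{E-4}
\mathsf X(u')-\mathsf X(u)=\mathsf H_*v+O\bigl((r+\delta)|v|\bigr).
\end{equation}
Likewise, $D\mathsf X(u)v=\mathsf H_*v+O(\delta|v|)$ for $v$ tangent at $u$.

\step{A}{An invariant cone}
Let $u(t)\in\mathcal O$ solve \eqref{E-1}. Let $v(t)$ be either a tangent solution of the linearized equation, or the difference $u'(t)-u(t)$ from another solution with $|v|\le r$. Then $\dot v=\mathsf H_*v+O((r+\delta+\omega)|v|)$. Moreover, $\Pi(u)=\Pi(u_*)+O(\delta)$ and $\frac{d}{dt}\Pi(u)=O(\delta+\omega)$. By \eqref{E-3}, $q=q(u,v)$ satisfies
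\[
\dot q\le-2\lambda q(1-q)+O(r+\delta+\omega).
\]
Given $\alpha\in(0,\frac12)$, we can thus arrange that $\dot q<0$ whenever $q=\alpha$.

\step{B}{Pairs approach each other only inside the cone}
Let $u,u'\in\mathcal O$, and suppose that $v=u'-u$ has length exactly $r$. Both $\mathsf X(u)$ and $\mathsf X(u')$ are $O(\delta)$, and $|\mathsf H_*v|\ge\lambda|\Pi(u_*)v|$. By \eqref{E-4},
\[
\lambda\sqrt{q(u,v)}=O(r+\delta+\delta/r).
\]
Choosing $r$ and then $\delta$ small, we obtain $q(u,v)<\alpha$.

Now consider two distinct solutions that stay in $\mathcal O$ for $t\ge n$ and satisfy $q(u,u'-u)<\alpha$ at time $n$. Then, for $t\ge n$,
\begin{equation}\label{E-5}
|u'(t)-u(t)|\le r\quad\Longrightarrow\quad q\bigl(u(t),u'(t)-u(t)\bigr)<\alpha .
\end{equation}
Indeed, we apply Step A from the last time in $[n,t]$ at which the distance equals $r$, or from time $n$ if there is no such time.

\step{C}{Volume growth inside the cone}
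Let $u\in\mathcal O$ and $k=\dim\mathcal E(u)\ge1$. Let $\mathcal T$ be a $k$-dimensional space of tangent vectors at $u$ on which $q\le\alpha$. It makes an angle $O(\sqrt\alpha+\delta)$ with $\mathcal E(u_*)$. If $e_1,\dots,e_k$ is an orthonormal basis of $\mathcal T$, the logarithmic growth rate of $k$-volume on $\mathcal T$ under the linearized flow is
\[
\sum_{i=1}^k\bigl(e_i,(D\mathsf X(u)+\mathsf Y_t)e_i\bigr)=\tr\bigl(\mathsf H_*|_{\mathcal E(u_*)}\bigr)+O(\sqrt\alpha+\delta+\omega).
\]
By \eqref{E-3}, this is at least $\lambda/2$ for small $\alpha$, $\delta$, and $\omega$.

\step{D}{Conclusion}
For an integer $n\ge0$, let $\Sigma$ be the closed set of states at time $n$ whose solutions stay in $\mathcal O$ for all $t\ge n$. It suffices to show that $\Sigma$ is null. Suppose not, and choose $u_0\in\Sigma$ such that every neighborhood of $u_0$ meets $\Sigma$ in positive measure. Put $k=\dim\mathcal E(u_0)$.

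In normal coordinates at $u_0$, foliate a small neighborhood by $k$-discs parallel to $\mathcal E(u_0)$. If the neighborhood is small enough, all tangent vectors and all chords of these discs satisfy $q<\alpha$. By Fubini's theorem, one disc $\mathcal D$ has $\mathcal H^k(\mathcal D\cap\Sigma)>0$, where $\mathcal H^k$ is the Hausdorff measure. Let $\Sigma_t$ be the image of $\mathcal D\cap\Sigma$ under the flow from time $n$ to time $t$. By continuity, $\dim\mathcal E=k$ on $\Sigma_t$. Steps A and C and the area formula give
\begin{equation}\label{E-6}
\mathcal H^k(\Sigma_t)\ge e^{\lambda(t-n)/2}\,\mathcal H^k(\mathcal D\cap\Sigma).
\end{equation}

On the other hand, $\Sigma_t$ is covered by a number of balls that is bounded independently of $t$, each with radius $r/2$ and center in $\Sigma_t$. Consider one such ball, with center $u_1$. By \eqref{E-5}, every chord $v$ of $\Sigma_t$ in this ball lies within distance $O(\sqrt\alpha+r)|v|\le|v|/2$ of $\mathcal E(u_1)$. Hence the orthogonal projection onto $\mathcal E(u_1)$ is injective on this part of $\Sigma_t$, and its inverse is $2$-Lipschitz. It follows that $\mathcal H^k(\Sigma_t)$ is bounded uniformly in $t$, which contradicts \eqref{E-6}.
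\end{proof}

\subsection{Relaxation dynamics}
We return to the original variables.

\begin{theorem}\label{T5.1}
For all $N$ and $d$, the following assertions hold.
\begin{enumerate}
\item \emph{(Almost global phase-locking)}: There is $K(N,d)\ge12$ such that, whenever
\[
\kappa\ge K(N,d)\max_{j\in[N]}\|\Omega_j-\Omega_0\|,
\]
the solution to \eqref{A-1} satisfies \eqref{D-9} for an open set of initial data of full Haar measure.
\item \emph{(Finite pathwise critical coupling)}: For almost every $\mathcal U^0\in\Ud^N$, there is $K(\mathcal U^0)\ge12$ such that \eqref{D-9} holds for every choice of frequency matrices and every $\kappa>0$ with $\kappa\ge K(\mathcal U^0)\max_j\|\Omega_j-\Omega_0\|$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We pass to \eqref{E-1}, where the hypothesis means that $\omega$ is small. Take $\delta$ from Proposition \ref{P5.1}. Decrease it so that $\delta\sqrt N<\frac34$ and the closed $\delta$-neighborhoods of $\mathcal C$ and of the synchronized states are disjoint. By Lemma \ref{L5.2}, every solution eventually stays in one of these two neighborhoods. The first alternative occurs only for a null set of data. In the second, all $U_j(t)$ lie within operator distance less than $\frac34$ of one unitary matrix, so $\mathcal U^0\in\mathcal B$. The set $\mathcal B$ is open, and Proposition \ref{P3.1} gives \eqref{D-9}.

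(2) By (1) with vanishing frequencies, for almost every $\mathcal U^0$ the solution to $\dot u=\mathsf X(u)$ enters the open set
\[
\bigl\{\mathcal U:\ \max\nolimits_j\|U_j-V\|<\tfrac34\text{ for some }V\in\Ud\bigr\}
\]
at a finite time. By Gronwall's lemma, the solution to \eqref{E-1} lies in this set at the same time whenever $\omega$ is below a positive number depending only on $\mathcal U^0$. Then $\mathcal U^0\in\mathcal B$.
\end{proof}

\section{Concluding remarks}\label{sec:6}

We have shown that heterogeneous Lohe oscillators lock from generic initial data at large coupling, and that for random data the threshold $12\omega$ suffices in every dimension. The proofs make no commutativity assumption on the frequency matrices or the initial data.

Several questions remain. First, the best constant in Theorem \ref{T4.1} lies between $2$ and $12$, and we have not determined it. Second, $K(N,d)$ in Theorem \ref{T5.1} comes from a compactness argument, and we have no explicit bound for it. Third, Theorem \ref{T4.1} is informative only when $N$ is large in terms of $d$, so the regime $d\gg N$ is open. Finally, Section \ref{sec:4} uses the scalar phases of $\Ud$ through Lemma \ref{L2.2}(2). A different idea is needed for the Lohe models on $\mathrm{SU}(d)$ and $\mathrm{SO}(d)$.

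\appendix
\section{Proof of Lemma \ref{L4.3}}\label{app:1}

We first treat the Gaussian matrix $S=N^{-1/2}\sum_jg_jA_j$, where the $g_j$ are independent standard complex Gaussian variables.

Cover the ball $\{\|A\|\le\frac54\}$ by $K_d$ sets of diameter at most $\frac14$. One of them contains the matrices $A_j$, $j\in J$, for an index set $J$ of size $n\ge N/K_d$. Their mean $A_J$ satisfies $\smin(A_J)\ge\frac12$. Put
\[
\gamma=n^{-1/2}\sum_{j\in J}g_j,\qquad B=\sqrt{n/N}\,A_J .
\]
Then $S=\gamma B+S'$, where $S'$ is independent of the standard complex Gaussian $\gamma$, and $\smin(B)\ge(4K_d)^{-1/2}$. Let $\zeta_1,\dots,\zeta_d$ be the eigenvalues of $-B^{-1}S'$. We have
\[
|\det S|=|\det B|\prod_{i=1}^d|\gamma-\zeta_i|,\qquad\mathbb P\bigl(|\gamma-\zeta_i|\le s\mid S'\bigr)\le s^2 .
\]
Also, the expectation of $\|S\|_F^2$ is at most $2d$, so $\mathbb P(\|S\|>1/s)\le2ds^2$. With probability at least $1-3ds^2$, we therefore have
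\[
\smin(S)\ge\frac{|\det S|}{\|S\|^{d-1}}\ge c_ds^{2d-1}.
\]
Choosing $s$ with $c_ds^{2d-1}=4\varepsilon$, we obtain $\mathbb P(\smin(S)\le3\varepsilon)\le C_d\varepsilon^{1/d}$.

We now pass to uniform phases by Lindeberg's replacement method. Since $\smin$ is $1$-Lipschitz, mollification gives a smooth function $\varphi$ with values in $[0,1]$ such that
\[
\varphi=1\ \text{ on }\{\smin\le\varepsilon\},\qquad\varphi=0\ \text{ on }\{\smin>3\varepsilon\},\qquad\|D^3\varphi\|_\infty\le C_d\varepsilon^{-3}.
\]
As random vectors in $\mathbb R^2$, the variables $e^{\ii\theta_j}$ and $g_j$ have the same first and second moments. By Taylor's formula, replacing one $g_j$ by $e^{\ii\theta_j}$ changes the expectation of $\varphi$ by at most $C_d\varepsilon^{-3}N^{-3/2}$. Summing over the $N$ replacements proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AAPP} J. F. Alves, V. Ara\'ujo, M. J. Pacifico, and V. Pinheiro, \emph{On the volume of singular-hyperbolic sets}, Dyn. Syst. \textbf{22} (2007), 249--267.

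\bibitem{AP} D. Angeli and L. Praly, \emph{Stability robustness in the presence of exponentially unstable isolated equilibria}, IEEE Trans. Automat. Control \textbf{56} (2011), 1582--1592.

\bibitem{BCS} J. C. Bronski, T. E. Carty, and S. E. Simpson, \emph{A matrix-valued Kuramoto model}, J. Stat. Phys. \textbf{178} (2020), 595--624.

\bibitem{CHP} H. Choi, S.-Y. Ha, and H. Park, \emph{Emergent behaviors of discrete Lohe aggregation flows}, arXiv:2110.12366.

\bibitem{DeV} L. DeVille, \emph{Synchronization and stability for quantum Kuramoto}, J. Stat. Phys. \textbf{174} (2019), 160--187.

\bibitem{GH} F. Golse and S.-Y. Ha, \emph{A mean-field limit of the Lohe matrix model and emergent dynamics}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 1445--1491.

\bibitem{HKiR} S.-Y. Ha, H. K. Kim, and S. W. Ryoo, \emph{Emergence of phase-locked states for the Kuramoto model in a large coupling regime}, Commun. Math. Sci. \textbf{14} (2016), 1073--1091.

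\bibitem{HKoR} S.-Y. Ha, D. Ko, and S. W. Ryoo, \emph{On the relaxation dynamics of Lohe oscillators on some Riemannian manifolds}, J. Stat. Phys. \textbf{172} (2018), 1427--1478.

\bibitem{HLLLR} S.-Y. Ha, C. Lee, E. Lee, J. Lee, and S.-Y. Ryoo, \emph{Relaxation dynamics of Winfree oscillators on Riemannian manifolds}, arXiv:2611.32179.

\bibitem{HR16} S.-Y. Ha and S. W. Ryoo, \emph{On the emergence and orbital stability of phase-locked states for the Lohe model}, J. Stat. Phys. \textbf{163} (2016), 411--439.

\bibitem{HR20} S.-Y. Ha and S. W. Ryoo, \emph{Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model}, Comm. Math. Phys. \textbf{377} (2020), 811--857.

\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Kur} Y. Kuramoto, \emph{Self-entrainment of a population of coupled non-linear oscillators}, Lecture Notes in Physics \textbf{39}, Springer, 1975, 420--422.

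\bibitem{Lo09} M. A. Lohe, \emph{Non-Abelian Kuramoto models and synchronization}, J. Phys. A \textbf{42} (2009), 395101.

\bibitem{Lo10} M. A. Lohe, \emph{Quantum synchronization over quantum networks}, J. Phys. A \textbf{43} (2010), 465301.

\bibitem{Lo19} M. A. Lohe, \emph{Systems of matrix Riccati equations, linear fractional transformations, partial integrability and synchronization}, J. Math. Phys. \textbf{60} (2019), 072701.

\bibitem{MTG} J. Markdahl, J. Thunberg, and J. Gon\c calves, \emph{High-dimensional Kuramoto models on Stiefel manifolds synchronize complex networks almost globally}, arXiv:1807.10233.

\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, \emph{Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action}, Chaos \textbf{19} (2009), 043104.

\bibitem{MB} A. D. McRae and N. Boumal, \emph{Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs}, arXiv:2307.02941.

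\bibitem{NA} M. Novaes and M. A. M. de Aguiar, \emph{Kuramoto variables as eigenvalues of unitary matrices}, arXiv:2408.04035.

\bibitem{OA} E. Ott and T. M. Antonsen, \emph{Low dimensional behavior of large systems of globally coupled oscillators}, Chaos \textbf{18} (2008), 037113.

\bibitem{Ry25} S.-Y. Ryoo, \emph{Asymptotic formation and orbital stability of phase-locked states in Kuramoto--Lohe type synchronization models on Lie groups}, arXiv:2109.14761.

\bibitem{Ry26} S.-Y. Ryoo, \emph{On oscillator death in the Winfree model}, arXiv:2601.01203.

\bibitem{WS} S. Watanabe and S. H. Strogatz, \emph{Constants of motion for superconducting Josephson arrays}, Phys. D \textbf{74} (1994), 197--253.

\bibitem{Win} A. T. Winfree, \emph{Biological rhythms and the behavior of populations of coupled oscillators}, J. Theoret. Biol. \textbf{16} (1967), 15--42.

\end{thebibliography}

\end{document}
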